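\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\im}{\mathop{\rm Im}\nolimits}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\ov}{\overline}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\title[Explicit solutions of the two-phase Hele-Shaw problem]{The two-phase Hele-Shaw problem: rigidity and classification of the rational and logarithmic solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the solutions of the two-dimensional Muskat problem for which one of the fluid domains is the image of the disc under a conformal map with rational derivative.
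This class comprises the polynomial, rational, and logarithmic maps, and it is preserved by the one-phase Hele-Shaw flow.
We prove that this invariance is lost for every pair of positive viscosities.
A drop in this class is a concentric disc if it is fed by a source, an ellipse if it is driven by gravity and a uniform stream, and an ellipse or a rigidly translating drop in a general polynomial ambient flow.
A periodic interface in this class is a Jacquard--S\'eguier curve.
Other shapes belong to the class at no more than countably many instants.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and the main results}\label{S1}

The Muskat problem \cite{Mu34} governs the interface $\Gamma(t)$ between two incompressible fluids which fill the domains $\Omega_\pm(t)\subset\C$ of a Hele-Shaw cell or a homogeneous porous medium.
Without surface tension, and with unit permeability, it reads
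\begin{equation}\label{P}
\left\{
\begin{array}{ll}
{\rm div}\,v_\pm=0,\quad \mu_\pm v_\pm=-\nabla p_\pm+\rho_\pm{\bf g}&\text{in $\Omega_\pm(t)$},\\[1ex]
p_+=p_-,\quad v_+\cdot\nu=v_-\cdot\nu=V&\text{on $\Gamma(t)$}.
\end{array}
\right.
\end{equation}
Here $v_\pm$ and $p_\pm$ are the velocities and pressures, $\nu$ is a unit normal, and $V$ is the normal velocity of $\Gamma(t)$.
The viscosities $\mu_\pm>0$, the densities $\rho_\pm$, and the gravity vector ${\bf g}\in\C$ are constant.
The complex velocities $w_\pm:=\ov{v_\pm}$ are holomorphic in $z=x+iy$, and we set
\[
m:=\mu_+-\mu_-\qquad\text{and}\qquad\gamma:=(\rho_+-\rho_-){\bf g}.
\]
We study two geometries.
\begin{itemize}
\item[(D)] {\em Drops.} The domain $\Omega_-(t)$ is the interior of a Jordan curve, and $w_+(t,z)-P(t,z)\to0$ as $z\to\infty$ for a polynomial $P(t,\cdot)$.
Either there is no source, and we put $q:=0$, or $0\in\Omega_-(t)$ and $w_--q(t)/z$ is holomorphic in $\Omega_-(t)$, with $q(t)\in\R\setminus\{0\}$.
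\item[(P)] {\em Periodic interfaces.} The interface is a simple closed curve winding once around the cylinder $\C/2\pi\Z$, and $\Omega_-(t)$ lies below it.
The functions $w_\pm$ are periodic and bounded, so that they have limits $U_\pm(t)$ as $y\to\pm\infty$.
\end{itemize}
Solutions are defined on an open time interval $I$, and the curves and the velocities (away from the source) are assumed to be smooth in space and time up to the interface.
We impose no stability condition, and the interface need not be a graph.
We only require that, for all $t\in I$,
\begin{equation}\label{DR}
m(P+q/z)\not\equiv\ov\gamma\quad\text{in case (D)},\qquad mU_+\neq\ov\gamma\quad\text{in case (P)}.
\end{equation}
When \eqref{DR} fails, the undisturbed flow satisfies the transmission conditions across any curve, and the interface is a passive marker.

If the viscosity of one fluid is neglected, the problem has a wealth of explicit solutions.
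Polynomial conformal maps were used in \cite{Ga45,PK45}, rational maps in \cite{Ri72}, and maps with logarithmic terms in \cite{Sa59,Ho86,MD94}.
Each of these classes is preserved by the flow, which reduces on it to ordinary differential equations.
This is a basic manifestation of the integrability of Laplacian growth, cf. \cite{GTV14,MWZ00,VE92}.

For two viscous fluids the well-posedness theory is well developed, see e.g. \cite{A04,CCG11,SCH04}, but very few explicit solutions are known.
In our geometries these are, apart from lines and concentric circles, the translating ellipses of Taylor and Saffman \cite{TS59}, the ellipses in a linear ambient flow found by Crowdy \cite{Cr06}, and one family of periodic interfaces due to Jacquard and S\'eguier \cite{JS62}.
Howison \cite{Ho00} and Crowdy \cite{Cr06} drew attention to this scarcity and developed Schwarz function techniques for constructing solutions.
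The question remained whether the large families of the one-phase theory have two-phase counterparts, possibly at special viscosity ratios.
We are not aware of an earlier classification.

In this paper we answer the question in the negative.
Given a phase $\Omega\in\{\Omega_-(t),\Omega_+(t)\}$, let $Z$ be a conformal map from the unit disc $\D$ onto $\Omega$.
If $\Omega$ is unbounded, the disc is punctured at $0$, which corresponds to infinity, and in case (P) we regard $\Omega$ as a subset of the cylinder.
Following \cite{VE92}, we call $\Omega$ {\em abelian} if $Z'$ is rational, that is, if
\[
Z(\zeta)=\text{a rational function}+\sum_j\alpha_j\log(\zeta-\eta_j)
\]
with finitely many terms.
We let $\cA\subset I$ denote the set of times at which at least one of the two phases is abelian.
No bound on the degree of $Z'$ and no regularity of its coefficients is assumed.
Discs count as ellipses.

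\begin{thm}[Drops]\label{MT1}
Consider a solution of \eqref{P} in the geometry {\rm(D)} which satisfies \eqref{DR}.
The following hold for all $t\in\cA$ outside a countable set.
\begin{itemize}
\item[$(i)$] If there is a source, then $\Gamma(t)$ is a circle centered at the source.
\item[$(ii)$] If there is no source and $P$ is independent of $z$, then $\Gamma(t)$ is an ellipse.
\item[$(iii)$] If there is no source and $P$ is arbitrary, then $\Gamma(t)$ is an ellipse or $v_-(t)$ is constant in space.
\end{itemize}
If $\cA=I$, there are no exceptional times.
\end{thm}

Our second result shows that the family of Jacquard and S\'eguier is the only one of its kind.

\begin{thm}[Periodic interfaces]\label{MT2}
Consider a solution of \eqref{P} in the geometry {\rm(P)} which satisfies \eqref{DR}.
For each $t\in\cA$ outside a countable set there are an integer $n\geq1$ and numbers $b\geq0$, $x_0,y_0\in\R$ such that $\Gamma(t)$ is the curve
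\begin{equation}\label{JS}
\sinh(n(y-y_0))=b\cos(n(x-x_0)).
\end{equation}
If $\cA=I$, there are no exceptional times.
\end{thm}

All the listed shapes occur, cf. \cite{Cr06,JS62,TS59} and Remark \ref{R1}.
The lists do not depend on the viscosity ratio, so the one-phase families do not persist when the second viscosity is small and positive.
Since the conclusions are closed conditions, cf. Section \ref{S3}, the rational structure is in fact lost instantly.

\begin{cor}\label{C1}
In the situation of Theorem \ref{MT1} $(i)$, Theorem \ref{MT1} $(ii)$, or Theorem \ref{MT2}, assume that $\Gamma(t_0)$ is not of the listed form.
Then neither phase is abelian for all but countably many $t$ in a neighborhood of $t_0$.
\end{cor}

Our results concern connected interfaces which are compact in the plane or the cylinder.
We make no claim about general real algebraic curves, for which neither phase need be abelian.

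The proofs proceed as follows.
If one phase is abelian, the velocity of the {\em other} phase continues analytically across the interface and has only finitely many singularities.
This step relies on the Schwarz function formulation of \cite{Ho00,Cr06}, which we recall in Section \ref{S2}.
The main observation, made in Section \ref{S3}, is that the kinematic condition then forces $Z$ to omit these singular values at all its regular points in $1<|\zeta|<\infty$.
We show that the omission is compatible with the degree of $Z$ only in the listed cases, in Section \ref{S4} for drops and in Section \ref{S5} for periodic interfaces.

\section{The equations of motion in complex form}\label{S2}

Given a parametrization $z=z(t,s)$ of $\Gamma(t)$, we introduce the $1$-form
\[
\omega:=\dot{\ov z}\,dz-\dot z\,d\ov z\qquad\text{on $\Gamma(t)$},
\]
where the dot is the time derivative.
This form depends only on the normal velocity of the interface.

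\begin{prop}[Complex formulation]\label{PE}
After adjusting the additive constants in the pressures, the interface conditions in \eqref{P} are equivalent to the identities
\begin{align}
w_\pm\,dz-\ov{w_\pm}\,d\ov z&=\omega,\label{K}\\
2(\mu_+w_+-\mu_-w_-)\,dz&=m\,\omega+\ov\gamma\,dz+\gamma\,d\ov z\label{J}
\end{align}
on $\Gamma(t)$.
\end{prop}
\begin{proof}
The identity \eqref{K} states that $\im((w_\pm-\dot{\ov z})\,dz)=0$, which is the kinematic condition.
Darcy's law gives $\mu_\pm\re(w_\pm dz)=-dp_\pm+\rho_\pm\re(\ov{\bf g}\,dz)$.
Hence $p_+-p_-$ is constant along $\Gamma(t)$ if and only if
\begin{equation}\label{T}
\re\big((\mu_+w_+-\mu_-w_--\ov\gamma)\,dz\big)=0.
\end{equation}
Since $2\re(w_\pm dz)=2w_\pm dz-\omega$ by \eqref{K}, this is \eqref{J}.
\end{proof}

We shall use the following lemma to reach contradictions with \eqref{DR}.

\begin{lemma}\label{L:P}
In case {\rm(D)}, assume that $mq=0$ and that $w_+$ extends meromorphically to the drop in such a way that $w_--w_+$ is holomorphic there.
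Then \eqref{DR} fails.
\end{lemma}
\begin{proof}
By \eqref{K}, a primitive of $w_--w_+$ has constant imaginary part on $\Gamma(t)$.
Thus $w_-=w_+$, and Liouville's theorem gives $w_\pm=P+q/z$.
By \eqref{T}, a primitive of the polynomial $mP-\ov\gamma$ has constant real part on $\Gamma(t)$.
Therefore $mP\equiv\ov\gamma$.
\end{proof}

\begin{rem}\label{R0}
In case {\rm(P)}, integrating \eqref{K} and \eqref{T} over a period yields $\im U_+=\im U_-$ and $\re(\mu_+U_+-\mu_-U_--\ov\gamma)=0$.
Hence each of the relations $mU_\pm=\ov\gamma$ implies $U_+=U_-$, and so implies the other.
The condition \eqref{DR} is therefore preserved by the rotation $z\mapsto-z$, which interchanges the phases.
\end{rem}

\begin{rem}\label{R1}
The second alternative in Theorem \ref{MT1} $(iii)$ does occur.
Let the exterior of the drop be the image of $Z(\zeta)=\zeta^{-1}+c_0+\ldots+c_k\zeta^k$.
Then $d\ov z/dz$ extends from the interface to a holomorphic function $\sigma$ of polynomial growth in $\Omega_+$.
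If the drop is translated with the constant velocity $\ov\beta$, then
\[
w_-:=\beta,\qquad w_+:=\beta+\frac{(\gamma-m\ov\beta)\sigma+\ov\gamma-m\beta}{2\mu_+}
\]
satisfy \eqref{K} and \eqref{J}.
\end{rem}

\section{Analytic continuation of the velocity}\label{S3}

Let $\cC\subset I$ be the set of times at which the assertion to be proved in Theorem \ref{MT1} or \ref{MT2} holds.
This set is closed in $I$.
For Theorem \ref{MT1} it suffices to note that a limit of ellipses is contained in a conic, and that a Jordan curve contained in a conic is an ellipse.
For a convergent sequence of curves \eqref{JS}, either the parameters converge along a subsequence or $n\to\infty$.
In the latter case the limit is invariant under all horizontal translations, and so it is flat.

We have to show that $\cA\setminus\cC$ is countable.
If $\cA=I$, this set is also open, and hence empty.
From now on we assume, for contradiction, that $\cA\setminus\cC$ is uncountable.

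We normalize the conformal maps at $\zeta=0$ by
\[
Z=z_0+c\,\zeta+\ldots,\qquad Z=c\,\zeta^{-1}+\ldots,\qquad e^{-iZ}=c\,\zeta+\ldots,\qquad c=c(t)>0,
\]
for a drop, for its exterior, and for the lower phase in case (P), respectively.
The point $z_0$ is fixed locally in time, and $z_0=0$ if there is a source.
By Remark \ref{R0}, the upper phase in case (P) needs no separate treatment.
The following lemma is proved in Appendix \ref{SA}.

\begin{lemma}\label{L:J}
There are a nonempty compact set $J\subset\cA\setminus\cC$ without isolated points and a choice of the phase $\Omega$ such that, for $t\in J$:
\begin{itemize}
\item[$(i)$] $Z'$ is rational, and it has neither zeros nor poles in $\ov\D\setminus\{0\}$;
\item[$(ii)$] the finite poles of the form $dZ$ and the coefficients of its partial fraction expansion are restrictions to $J$ of smooth functions of $t$;
\item[$(iii)$] the number and the orders of the finite poles of $dZ$ are independent of $t$, and so is its pole order at $\infty$ (possibly zero);
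\item[$(iv)$] each residue of $dZ$ vanishes everywhere or nowhere on $J$.
\end{itemize}
\end{lemma}

Because $J$ has no isolated points, identities between smooth functions which hold on $J$ may be differentiated in time.
In particular, $d\dot Z$ is rational and has poles only where $dZ$ does.
The order of a pole increases by at most one, and it does not increase at $0$ or $\infty$.
By {\em shrinking} $J$ we mean replacing it with the closure of a nonempty relatively open subset.
If $J$ is covered by countably many closed sets, Baire's theorem allows us to shrink $J$ into one of them.

We fix $t\in J$ and use the notation
\[
F^*(\zeta):=\ov{F(1/\ov\zeta)}\qquad\text{and}\qquad f^\sharp(z):=\ov{f(\ov z)}.
\]
The poles of $dZ^*$ in $\D\setminus\{0\}$ are called {\em nodes}.
They form a finite set $N$, and we put $\D':=\D\setminus(N\cup\{0\})$.
Let $u$ and $\mu$ be the complex velocity and the viscosity of the abelian phase $\Omega$, and let $w$ and $\mu'$ be those of the other phase.
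We set $\epsilon:=1$ if $\Omega=\Omega_-$ and $\epsilon:=-1$ if $\Omega=\Omega_+$.

On the unit circle we have $z=Z$, $\ov z=Z^*$, and $\omega=\dot Z^*dZ-\dot Z\,dZ^*$.
Thus \eqref{K} and \eqref{J} become
\begin{align}
w^\sharp(Z^*)\,dZ^*&=w(Z)\,dZ-\omega,\label{E1}\\
2\epsilon\big(\mu'w(Z)-\mu u(Z)\big)\,dZ&=m\,\omega+\ov\gamma\,dZ+\gamma\,dZ^*.\label{E2}
\end{align}
Eliminating $\omega$, we also obtain
\begin{equation}\label{E3}
\big(\gamma-m\,w^\sharp(Z^*)\big)\,dZ^*=\big[\epsilon\big((\mu_++\mu_-)w(Z)-2\mu u(Z)\big)-\ov\gamma\big]\,dZ.
\end{equation}

\begin{prop}\label{P:C}
The following hold for each $t\in J$.
\begin{itemize}
\item[$(i)$] The derivative $w'$ extends to a rational function of $z$ in case {\rm(D)}, and of $e^{-iz}$ in case {\rm(P)}.
Its poles lie in $Z(N\cup\{0\})$ or at the source.
\item[$(ii)$] The identities \eqref{E1}--\eqref{E3} persist under analytic continuation in $\D'$.
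No branch of $\ov{Z^*}$ takes, at a point of $\D'$, a value which is a pole of $w'$.
\item[$(iii)$] There are meromorphic functions $M_1,M_2$ on $\D$, and a primitive $\Lambda$ of a meromorphic function on $\D$, such that
\begin{equation}\label{E4}
(w')^\sharp(Z^*)=M_1+M_2\Lambda.
\end{equation}
\end{itemize}
\end{prop}
\begin{proof}
On the unit circle, \eqref{E2} reads
\[
2\epsilon\mu'w(Z)=2\epsilon\mu\,u(Z)+m\dot Z^*+(\gamma-m\dot Z)\frac{dZ^*}{dZ}+\ov\gamma.
\]
The functions $u(Z)$, $\dot Z$, $dZ^*/dZ$, and $(\dot Z^*)'$ are meromorphic in $\D$ and holomorphic in $\D'$.
Since $\mu'>0$ and $\Gamma(t)$ is analytic, Morera's theorem shows that this formula continues $w$ across $\Gamma(t)$.
Moreover, $w(Z)$ continues along every path in $\D'$, and its derivative is meromorphic in $\D$.
Hence $w'$ is meromorphic on the Riemann sphere of $z$, respectively of $e^{-iz}$, which proves $(i)$.

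The right-hand side of \eqref{E1} continues holomorphically along every path in $\D'$.
Suppose that a branch of $\ov{Z^*}$ takes at $\zeta_0\in\D'$ a value $a$ which is a pole of $w'$.
We deform the corresponding path so that $\ov{Z^*}$ meets no pole of $w'$ before the endpoint.
Then \eqref{E1} holds along this path, and so $w^\sharp(Z^*)\,dZ^*$ is holomorphic at $\zeta_0$.
However, every branch of the form $w\,dz$ has a pole or a logarithmic branch point at $a$.
Neither is removed by pulling the form back under a nonconstant holomorphic map.
This contradiction proves $(ii)$.

Finally, with $\Lambda:=w(Z)-\dot Z^*$, the identity \eqref{E1} takes the form
\[
w^\sharp(Z^*)=\dot Z+\frac{dZ}{dZ^*}\,\Lambda.
\]
Differentiating and dividing by $(Z^*)'$ gives \eqref{E4}.
\end{proof}

Let $\tau$ be the period of $Z^*$ along a loop in $\D'$.
Along this loop $\Lambda$ changes by an additive constant.
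Traversing it repeatedly, we infer from \eqref{E4} that, for all $\zeta\in\D'$ outside a countable set,
\begin{equation}\label{AF}
\big[j\mapsto(w')^\sharp(Z^*(\zeta)+j\tau)\big]:\Z\to\C\qquad\text{is an affine function}.
\end{equation}

\section{The classification of drops}\label{S4}

In this section we consider the geometry (D) and a fixed $t\in J$.
Poles of $w$ are always understood to be finite.

\begin{lemma}\label{L:R}
Assume that $w$ is not a polynomial.
Then $Z$, $\dot Z$, and $w$ are rational, and each pole $a$ of $w$ satisfies
\[
Z^{-1}(a)\subset\D\cup\{\infty\}.
\]
In particular, $a=Z(\infty)$ whenever $d:=\deg Z\geq2$ or $a\notin\Omega$.
\end{lemma}
\begin{proof}
If $Z^*$ had a period $\tau\neq0$, then by \eqref{AF} the rational function $(w')^\sharp$ would agree with an affine function at infinitely many points, and $w$ would be a polynomial.
Thus all residues of $dZ$ vanish at time $t$, and by Lemma \ref{L:J} they vanish on $J$.
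It follows that $Z$ and $\dot Z$ are rational, and by \eqref{E2} so is $w$.

We have $a\notin\Gamma(t)$.
If $Z(\zeta)=a$ with $1<|\zeta|<\infty$, then $Z^*$ takes the finite value $\ov a$ at $1/\ov\zeta$.
This point therefore belongs to $\D'$, contradicting Proposition \ref{P:C} $(ii)$.
The last claim follows from the univalence of $Z$ in $\D$.
\end{proof}

We first treat the case when the drop itself is abelian.

\begin{lemma}\label{L:I}
If $\Omega=\Omega_-$, then $\Gamma(t)$ is a circle.
If there is a source, it lies at the center.
\end{lemma}
\begin{proof}
If $w=w_+$ were a polynomial, its flux through $\Gamma(t)$ would vanish.
Then $q=0$, and Lemma \ref{L:P} would contradict \eqref{DR}.
Hence Lemma \ref{L:R} applies and $w$ has at least one pole.
All its poles lie in $\Omega$.

If $Z(\infty)=\infty$, then Lemma \ref{L:R} gives $d=1$, so that $Z=z_0+c\,\zeta$ and we are done.
Let now $Z(\infty)$ be finite.
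Then $Z^*$, $\dot Z^*$, and $\omega$ are holomorphic at $0$, and \eqref{E2} shows that $w-\mu_-q/(\mu_+z)$ is holomorphic near $z_0$.
By \eqref{E1}, the point $Z(\infty)$ is therefore a pole of $w$ if and only if $q\neq0$.
If $q=0$, Lemma \ref{L:R} again gives $d=1$.

Suppose that $q\neq0$.
Then $Z(\infty)\in\Omega$, so $d\geq2$.
By Lemma \ref{L:R}, $w$ has only one pole, and this must be the origin.
Comparing the fluxes of $w_\pm$ through $\Gamma(t)$, we find $\mu_-q/\mu_+=q$.
Thus $m=0$ and $w_--w_+$ is holomorphic in the drop, which is excluded by Lemma \ref{L:P}.
\end{proof}

We next consider an abelian exterior, for which $w=w_-$, $u=w_+$, and $\epsilon=-1$.

\begin{lemma}\label{L:E1}
If $\Omega=\Omega_+$ and $w$ is not a polynomial, then $\Gamma(t)$ is a circle.
If there is a source, it lies at the center.
\end{lemma}
\begin{proof}
If there is a source, then $Z(\infty)=0$ by Lemma \ref{L:R}, and $d=1$ means that $Z=c/\zeta$.
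It therefore suffices to exclude $d\geq2$.
In that case $a:=Z(\infty)$ is the only pole of $w$, and $Z^*$ and $\dot Z^*$ are holomorphic at $0$.
Since the pole of $Z$ at $0$ is simple, we also have $N\neq\emptyset$.\medskip

\noindent{\em The case $q\neq0$.}
Here $a=0$ and $w-q/z$ is a polynomial.
At a node the right-hand side of \eqref{E3} is holomorphic, while $Z^*$ has a pole.
Hence the form $(\gamma-m\,w^\sharp(s))\,ds$ is holomorphic at $s=\infty$.
This gives $m=0$ and $\gamma=0$, contradicting \eqref{DR}.\medskip

\noindent{\em The case $q=0$.}
Now $a=Z(\zeta_1)\in\Omega_+$ for a node $\zeta_1$, and $Z-a$ vanishes to order $d-1$ at $\infty$.
If $d=2$, then $Z-a$ is a constant multiple of
\[
\frac{\zeta-\zeta_1}{\zeta(1-\ov{\zeta_1}\zeta)}.
\]
This function has constant modulus on the unit circle, so $\Gamma(t)$ is a circle centered at the exterior point $a$, which is absurd.
Thus $d\geq3$.

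Let $k\geq1$ be the order of the pole of $Z^*$ at $\zeta_1$.
The forms $\omega$ and $dZ^*$ have poles of order at most $k+1$ there.
By \eqref{E2} and \eqref{E1}, the same is true of $w(Z)\,dZ$ and of $w^\sharp(Z^*)\,dZ^*$.
Consequently $\beta:=w(\infty)$ is finite, and the right-hand side of \eqref{E1} has at most a double pole at $0$.
If $\ell$ is the order of the pole $a$, the left-hand side has at $0$ a pole of order $(d-1)(\ell-1)+1$.
Since $d\geq3$, we obtain $\ell=1$.

We now use \eqref{E3} twice.
At $\zeta_1$ its right-hand side has at most a simple pole, which forces $\ov\gamma=m\beta$.
At $0$ its left-hand side has at most a simple pole, so the square bracket vanishes there, that is,
\[
2\mu_+P\equiv(\mu_++\mu_-)\beta+\ov\gamma=2\mu_+\beta.
\]
Hence $mP\equiv\ov\gamma$, contradicting \eqref{DR}.
\end{proof}

\begin{lemma}\label{L:E2}
If $\Omega=\Omega_+$ and $w$ is a polynomial, then $q=0$.
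Moreover, either $\Gamma(t)$ is an ellipse, or $w$ is constant and $\deg P\geq1$.
\end{lemma}
\begin{proof}
Clearly $q=0$.
If $mw\equiv\ov\gamma$, then \eqref{E3} gives $w_+=w$, so that $P=w$ and \eqref{DR} fails.
Hence a primitive $G$ of $\gamma-mw^\sharp$ is a nonconstant polynomial.
By \eqref{E3}, the differential of $G(Z^*)$ is holomorphic in $\D\setminus\{0\}$.
Since $|Z^*|\to\infty$ along every ray ending at a node, there are no nodes.
Thus
\[
Z=c\,\zeta^{-1}+c_0+c_1\zeta+\ldots+c_k\zeta^k,
\]
and $\dot Z$ is a linear combination of the same powers.
If $k\leq1$, then $\Gamma(t)$ is an ellipse.

Let $k\geq2$ and $c_k\neq0$, and suppose that $\ell:=\deg w\geq1$.
At $0$, the form $w^\sharp(Z^*)\,dZ^*$ has a pole of order $k(\ell+1)+1$.
The poles of $w(Z)\,dZ$ and $\omega$ have orders at most $\ell+2$ and $k+2$, and both numbers are smaller.
This contradicts \eqref{E1}, so $w$ is constant.
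Comparing the pole orders at $0$ in \eqref{E3}, we finally obtain $\deg P=k-1\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT1}]
By Lemmas \ref{L:I}--\ref{L:E2}, every $t\in J$ belongs to $\cC$.
This contradicts the choice of $J$, so $\cA\setminus\cC$ is countable.
\end{proof}

\section{The classification of periodic interfaces}\label{S5}

We now consider the geometry (P), with $\Omega=\Omega_-$, $w=w_+$, and $\epsilon=1$.
We abbreviate $U:=U_+$.

If $w$ is constant at some $t\in J$, then \eqref{DR} and \eqref{E3} show that $dZ^*$ has no pole in $\D$ except for a simple one at $0$.
In that case $Z-i\log\zeta$ is constant, $\Gamma(t)$ is flat, and $t\in\cC$.
Hence $w$ is nonconstant for all $t\in J$.
We first prove that the coefficients of the logarithms in $Z$ are quantized.

\begin{lemma}\label{L:Q}
After shrinking $J$, there is an integer $n\geq1$ such that for all $t\in J$:
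\begin{itemize}
\item[$(i)$] $\xi:=e^{-inZ}$ is rational, and the multiplicities of its zeros and poles are independent of $t$;
\item[$(ii)$] $w(z)=W(e^{-inz})$, where $W$ is a nonconstant rational function which is finite at $0$ and $\infty$ and has only simple poles.
\end{itemize}
\end{lemma}
\begin{proof}
Fix $t\in J$.
By Proposition \ref{P:C}, $w'(z)=R(e^{-iz})$ for a rational function $R\not\equiv0$ with $R(\infty)=0$.
The rotations about the origin which preserve $R$ form a finite group, and we let $n$ be its order.
Then $R(X)=R_1(X^n)$ with $R_1$ rational.

Put $Y:=e^{iZ^*}$ and let $\tau$ be a period of $Z^*$.
By \eqref{AF}, $R^\sharp(e^{ij\tau}Y(\zeta))$ is affine in $j\in\Z$.
If $|e^{i\tau}|\neq1$, this sequence tends to $0$ in one direction and so vanishes identically, which is impossible.
Thus $|e^{i\tau}|=1$.
For all $\zeta$ such that $R^\sharp$ has no pole of modulus $|Y(\zeta)|$, the sequence is bounded, and hence constant.
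Therefore the rotation by $e^{i\tau}$ preserves $R^\sharp$, and $e^{in\tau}=1$.

It follows that $Y^n$ is single-valued in $\D'$.
By \eqref{E4}, so is $M_1+M_2\Lambda=R_1^\sharp(Y^n)$.
Hence $M_2\equiv0$ or $\Lambda$ is single-valued, and in either case $R_1^\sharp(Y^n)$ is meromorphic in $\D$.
By the Casorati--Weierstrass theorem, $Y^n$ has no essential singularities.
Since $Y^n=\xi^*$, the function $\xi$ is rational.

Thus, for each $t\in J$, the poles of $dZ$ are simple, and there is an $n$ such that their residues lie in $(i/n)\Z$ and $w'$ has the period $2\pi/n$.
For fixed $n$ these are closed conditions on $t$.
After shrinking $J$, the integer $n$ and the residues are therefore independent of $t$, which proves $(i)$.

Consequently $\dot Z=(i/n)\dot\xi/\xi$ is rational, has only simple poles, and is finite at $0$ and $\infty$.
By \eqref{E2}, $w$ is then a rational function of $e^{-iz}$ which has only simple poles and is finite at both ends of the cylinder.
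As $w'$ has the period $2\pi/n$, so has $w$, and $(ii)$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT2}]
Let $t\in J$, and let $A\in\C\setminus\{0\}$ be a pole of $W$.
The $n$ points of the cylinder at which $e^{-inz}=A$ are poles of $w$, so they are the images under $Z$ of distinct nodes $\zeta_1,\ldots,\zeta_n$.
These nodes are simple zeros of $\xi-A$, and they are its only zeros in $\ov\D$.
The set $N$ consists of the zeros and poles of $\xi^*$ in $\D\setminus\{0\}$.
A zero of $\xi-A$ in $1<|\zeta|<\infty$ would therefore reflect to a point of $\D'$, which Proposition \ref{P:C} $(ii)$ forbids.
Hence
\begin{equation}\label{DEG}
\deg\xi=n+e,
\end{equation}
where $e\geq0$ is the multiplicity of $\infty$ as a solution of $\xi=A$.
By Lemma \ref{L:Q}, $e$ depends neither on $t$ nor on the pole $A$.\medskip

\noindent{\em Step 1.}
We show that $e=0$.
Suppose that $e>0$.
Then $A=\xi(\infty)$ is the only pole of $W$, so that
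\[
w(z)=U+\delta\,\frac{A}{A-e^{-inz}}\qquad\text{with $\delta\neq0$}.
\]
The residue of $w\,dz$ at each of its poles is $\delta/(in)$.
After shrinking $J$, the nodes $\zeta_j=\zeta_j(t)$ are restrictions of smooth functions, and $\xi(t,\zeta_j(t))=\xi(t,\infty)$ on $J$.
Differentiating this identity, we find that
\[
\lambda:=\dot Z(\infty)=\dot Z(\zeta_j)+Z'(\zeta_j)\dot\zeta_j\qquad\text{for $1\leq j\leq n$}.
\]
Let $k_j\neq0$ be the order of $\xi^*$ at $\zeta_j$, counted as negative for a pole.
Then $Z^*-\frac{k_j}{in}\log(\zeta-\zeta_j)$ is holomorphic near $\zeta_j$.
The residues of $dZ^*$ and $\omega$ at $\zeta_j$ are therefore $k_j/(in)$ and $-k_j\lambda/(in)$.
Taking residues in \eqref{E2} gives
\[
2\mu_+\delta=k_j(\gamma-m\lambda),
\]
so all the $k_j$ coincide.

The poles of $\xi^*$ lie in $\D\setminus\{0\}$, and at each of them $w^\sharp(Z^*)=W^\sharp(\xi^*)$ takes the value $\ov U$.
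By \eqref{DR} and \eqref{E3}, each of them is a pole of $w(Z)$, and hence one of the $\zeta_j$.
As $\xi^*$ has at least one pole, we conclude that $k_j=-\kappa$ for all $j$, with an integer $\kappa\geq1$.
Moreover, $\deg\xi=n\kappa$, so that $e=n(\kappa-1)$ by \eqref{DEG}.

It remains to take residues in \eqref{E1}.
At $\zeta_j$ we obtain
\begin{equation}\label{R:1}
\lambda=\ov U+\delta/\kappa.
\end{equation}
At $0$ the form $dZ$ has the residue $i$, while $dZ^*$ is holomorphic.
The residues of $w(Z)\,dZ$, $\omega$, and $w^\sharp(Z^*)\,dZ^*$ at $0$ are thus $i(U+\delta)$, $i\ov\lambda$, and $ie\ov\delta/n$, respectively.
Conjugating the resulting relation, we arrive at
\begin{equation}\label{R:2}
\lambda=\ov U+\ov\delta-(\kappa-1)\delta.
\end{equation}
By \eqref{R:1} and \eqref{R:2}, $\ov\delta=(\kappa-1+1/\kappa)\delta$.
Comparing moduli gives $\kappa=1$, and so $e=0$, a contradiction.\medskip

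\noindent{\em Step 2.}
We now know that $\deg\xi=n$.
Since $\xi$ vanishes to order $n$ at $0$, it has no other zeros.
The points $1/\ov{\zeta_j}$ are therefore poles of $\xi$, and they exhaust its poles.
Hence
\[
\xi-A=C\prod_{j=1}^n\frac{\zeta-\zeta_j}{1-\ov{\zeta_j}\zeta}
\]
for a constant $C$, and evaluation at $0$ shows that $|A|<|C|$.
It follows that $|e^{-inz}-A|=|C|$ on $\Gamma(t)$.
This is the curve \eqref{JS} with
\[
e^{2ny_0}=|C|^2-|A|^2,\qquad A=b\,e^{ny_0-inx_0}.
\]
Thus $t\in\cC$, contradicting the choice of $J$.
Therefore $\cA\setminus\cC$ is countable.
\end{proof}

\appendix
\section{The proof of Lemma \ref{L:J}}\label{SA}

We use the classical fact that the normalized Riemann maps of a smooth family of smooth Jordan domains are smooth in $(t,\zeta)$ up to the boundary, with nonvanishing derivative.
It follows from Schauder theory and Hopf's lemma applied to the Green function.
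The unbounded phases are reduced to this situation by an inversion or by the exponential map.
In particular, $F_t(\zeta):=\zeta^2Z'(t,\zeta)$ is holomorphic in $\D$ and depends smoothly on $t$.

Fix a phase, an integer $K$, and a compact time interval on which the normalization is defined.
Consider the times at which $QF_t=S$ for some polynomials $(S,Q)\neq(0,0)$ of degree at most $K$.
Normalizing the coefficient vector of $(S,Q)$, we see that these times form a closed set.
As $\cC$ is closed, $\cA\setminus\cC$ is a countable union of compact sets, on each of which $F_t$ is rational of bounded degree for a fixed phase.
One of them is uncountable.
By the Cantor--Bendixson theorem, it contains a nonempty compact set $J$ without isolated points, and $(i)$ holds on $J$.

A bounded, integer valued, lower semicontinuous function on $J$ is constant near a point where it is maximal.
After shrinking $J$, we may therefore assume that $F_t$ has degree exactly $K$ on $J$.
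The condition
\[
QF_t-S=O(\zeta^{2K+1})
\]
is a system of $2K+1$ linear equations for the $2K+2$ coefficients of $(S,Q)$.
If $F_t=S_0/Q_0$ in lowest terms, it implies $QS_0=SQ_0$, so its solution space is one-dimensional.
The signed maximal minors of the system provide a generator $(S_t,Q_t)$ which is smooth in $t$.

Shrinking $J$ in the same way, we make $\deg S_t$ and $\deg Q_t$ constant, and then also the number of distinct zeros of $Q_t$.
By continuity of the roots, their multiplicities are locally constant on $J$, and after a further shrinking they are constant.
This gives $(iii)$.
A zero of multiplicity $k$ is a simple zero of $Q_t^{(k-1)}$, so by the implicit function theorem it is locally the restriction of a smooth function of $t$.
The same is then true of the partial fraction coefficients, which gives $(ii)$.

Finally, each of the finitely many residues is continuous on $J$.
It either vanishes identically or is nonzero on a nonempty relatively open subset.
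Shrinking $J$ finitely many times, we obtain $(iv)$.\qed

\end{document}
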